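\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theostar}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\modu}{mod}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
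\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}

\begin{document}

\title[Homotopy invariants of finite-dimensional algebras]{Homotopy invariants of finite-dimensional algebras via Thompson's group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over any field of characteristic zero, we construct a local symmetric finite-dimensional algebra and an $\bA^1$-homotopy invariant which distinguishes its perfect complexes from its bounded derived category, and the algebra from its residue field. This gives a negative answer to a question of Gratz, Raedschelders, \v{S}penko and Stevenson, who proved that no gradable algebra has this property. The obstruction is that Connes' periodicity operator is not nilpotent on the reduced cyclic homology of the algebra. We obtain the algebra from a deformation of the group algebra of Thompson's group $T$.
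\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

An $\bA^1$-homotopy invariant in the sense of Tabuada \cite{Tab15} is a functor from dg categories to a triangulated category which inverts Morita equivalences, sends localization sequences to triangles, and inverts the inclusions $\cC\to\cC[t]$. The standard examples are homotopy $K$-theory, $K$-theory with suitable finite coefficients, and periodic cyclic homology in characteristic zero.

Let $A$ be a finite-dimensional algebra over a field $k$, with $A/\rad A\cong k^n$. Two dg categories are naturally attached to it: the category $\per A$ of perfect complexes and the bounded derived category $\cD^b(\modu A)$. Gratz, Raedschelders, \v{S}penko and Stevenson proved in \cite[Theorem 3.2]{GRSS} that no $\bA^1$-homotopy invariant distinguishes them when $A$ is \emph{gradable}, that is, when $A$ has a non-negative grading with semisimple degree zero part. Both categories then have the same invariants as $k^n$. Since ungradable algebras exist \cite{BBFS}, they asked whether the conclusion holds for every finite-dimensional algebra \cite[Question 3.6]{GRSS}.

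There is evidence for a positive answer. It holds if $A$ has finite global dimension \cite{TVdB}. Moreover, every truncating invariant takes the same value on $A$ and on $A/\rad A$ by a theorem of Land and Tamme \cite[Corollary 3.5]{LT}. For periodic cyclic homology this is Goodwillie's theorem \cite{Goo}.

In this paper, we show that the answer is negative.

\begin{theostar}[Theorem \ref{theo::main} and Corollary \ref{coro::periodicity}]
Let $k$ be a field of characteristic zero. There exist an $\bA^1$-homotopy invariant $\bE$ with values in complexes of $k$-vector spaces, and a finite-dimensional symmetric $k$-algebra $A$ with $A/\rad A=k$, such that:
\begin{itemize}
\item the homology of $\bE(\per A)$ has uncountable dimension, while those of $\bE(\cD^b(\modu A))$ and of $\bE(k)$ have countable dimension;
\item no power of Connes' operator $S$ vanishes on $\HC_*(A,\rad A)$;
\item the periodic cyclic homology of $A$, viewed as a $\bZ/2\bZ$-graded dg algebra, does not map isomorphically to that of $k$.
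\end{itemize}
\end{theostar}

The invariant $\bE$ is periodic cyclic homology after extension of scalars to $k[\gamma]$, where $\gamma$ has cohomological degree $2$. Like periodic cyclic homology, it is defined by an inverse limit. We make no claim about invariants which preserve filtered colimits, nor about fields of positive characteristic.

\medskip

The first and third assertions come from the second. For a gradable algebra, the Euler derivation forces $S$ to vanish on $\HC_*(A,\rad A)$. For an arbitrary algebra, Goodwillie's argument only shows that $S^r$ has zero image in a given degree when $r$ is large. We prove that $r$ cannot be chosen independently of the degree. To do so, we deform the group algebra of Thompson's group $T$ over $k[\beta]$, with $\beta$ of homological degree $2$, in the direction of the square of the Euler class. The powers of the Gauss--Manin connection then have poles of unbounded order. This property persists on a finitely generated dg subalgebra. Rescaling the generators by powers of $\beta$ gives a connected dg algebra $\Gamma$ on whose reduced cyclic homology $S$ is not nilpotent. Finally, dg $\Gamma$-modules are modules over a $\bZ$-covering of the algebra obtained by adjoining the differential to $\Gamma$, and a finite piece of this covering is the finite-dimensional algebra that we need.

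Several ingredients have precedents. The vanishing of powers of $S$ on reduced cyclic homology, and its relation with gradings, is studied for simply connected spaces by Kuribayashi, Naito, Wakatsuki and Yamaguchi \cite{KNWY}, who give an example with $S\neq 0$. The cohomology of Thompson's group was used by Engel and Marcinkowski \cite{EM} in connection with Burghelea's conjecture. The relation between $\bA^1$-invariance and truncating invariants is examined by Efimov \cite{Efi25} through another refinement of cyclic homology. Our passage to a finite piece of the covering is modelled on Orlov's decompositions of categories of graded modules \cite{Orl}. It is close in spirit to Efimov's presentation of finite cell dg algebras as quotients of categories with a full exceptional collection \cite{Efi23}.

\medskip

The plan of the paper is the following. In Section~\ref{section1}, we define $\bE$ and collect the facts on cyclic homology that we use. Section~\ref{section2} describes the deformation of the group algebra of $T$. In Section~\ref{section3}, we construct $\Gamma$ and study its periodicity operator. Section~\ref{section4} attaches a finite-dimensional algebra to $\Gamma$. The main theorem is proved in Section~\ref{section5}.

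\subsection*{Conventions}
The field $k$ has characteristic zero. Gradings are homological, so that differentials have degree $-1$. We denote by $u$ and $\gamma$ variables of degree $-2$, and we put $R=k[\beta]$ with $\beta$ of degree $2$. Modules are right modules unless stated otherwise. Localization sequences are understood up to direct summands. ``Countable'' includes ``finite''.

\section{Cyclic homology and homotopy invariants}\label{section1}

\subsection{Mixed complexes}
For a mixed complex $(M,b,B)$, we write $\HH(M)$ for the homology of $(M,b)$. We write $\HC^-(M)$, $\HP(M)$ and $\HC(M)$ for the homology of
\[
M[[u]],\qquad M((u))\qquad\text{and}\qquad M((u))/uM[[u]]
\]
with respect to $b+uB$, where series are taken in graded vector spaces. These functors preserve quasi-isomorphisms and turn triangles into long exact sequences. The operator $S$ is multiplication by $u$ on $\HC(M)$. There are exact sequences
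\begin{gather}
0\to {\varprojlim_r}^1\,\HC_{n+1+2r}(M)\to \HP_n(M)\to \varprojlim_r\HC_{n+2r}(M)\to 0,\label{eq::milnor}\\
\HP_n(M)\to\HC_n(M)\to\HC^-_{n+1}(M)\to\HP_{n-1}(M),\label{eq::norm}
\end{gather}
where the limits are taken along $S$, and the maps of \eqref{eq::norm} commute with $u$.

We denote by $M(\cC)$ the Hochschild mixed complex of a dg category $\cC$ over $k$. It is Morita invariant, it sends localization sequences to triangles \cite{Kel}, and it sends tensor products to tensor products \cite{Kas}. For a dg algebra $\Lambda$ over $K=k$ or $K=R$, we write $M(\Lambda/K)$, $\HC(\Lambda/K)$, and so on, for the objects formed with tensor products over $K$, and we omit $K$ when $K=k$. All our dg $R$-algebras are concentrated in non-negative degrees and free as graded $R$-modules, so these tensor products need not be derived. If $I$ is a dg ideal of $\Lambda$, then $M(\Lambda,I)$ is the kernel of the map from the mixed complex of $\Lambda$ to that of the quotient by $I$.

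\subsection{The invariant $\bE$}
For a mixed complex $M$, we put $M[\gamma]=M\otimes k[\gamma]$, where $b$ and $B$ act by zero on $k[\gamma]$.

\begin{definition}\label{defi::E}
For a dg category $\cC$, let $\bE(\cC)$ be the complex $M(\cC)[\gamma]((u))$ with differential $b+uB$. Its total homology is denoted by $\bE_*(\cC)=\HP(M(\cC)[\gamma])$.
\end{definition}

\begin{proposition}\label{prop::E-invariant}
The functor $\bE$ is an $\bA^1$-homotopy invariant.
\end{proposition}

\begin{proof}
Morita invariance and localization are inherited from $M$. Let $k[\varepsilon]$ be the mixed complex with basis $1,\varepsilon$, where $b=0$ and $B(1)=\varepsilon$. The mixed complex $M(k[t])$ is quasi-isomorphic to the de Rham complex of $k[t]$. In characteristic zero, this is the direct sum of $k$ and of copies of $k[\varepsilon]$. Hence the cone of $M(\cC)[\gamma]\to M(\cC[t])[\gamma]$ is of the form $k[\varepsilon]\otimes N$ for a mixed complex $N$. The operator $u^{-1}\partial/\partial\varepsilon$ is a contracting homotopy of $(k[\varepsilon]\otimes N)((u))$.
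\end{proof}

The next lemma is how we will tell values of $\bE$ apart. Its second part is a form of Gray's argument \cite{Gra}.

\begin{lemma}\label{lemm::size}
Let $M$ be a mixed complex of countable dimension.
\begin{enumerate}
\item If $M$ is concentrated in degrees $\leq 0$, then $\HP(M[\gamma])$ has countable dimension.
\item Assume that $M$ is concentrated in degrees $\geq 0$, that the subspaces $I_r=S^r\HC(M)$ are all non-zero, and that their intersection is zero. Then $\HP(M[\gamma])$ and $\HP(M[\gamma^{\pm1}])$ have uncountable dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a homogeneous series $\sum_{i\geq i_0}m_iu^i$, the degree of $m_i$ tends to $+\infty$. Since $M[\gamma]$ is concentrated in degrees $\leq 0$, the series is a finite sum. Thus $M[\gamma]((u))$ has countable dimension.

(2) We have $\HC(M[\gamma])=\HC(M)[\gamma]$, so that
\[
G_r:=\HC_{2r}(M[\gamma])\oplus\HC_{2r+1}(M[\gamma])\cong\bigoplus_{n\geq 2r}\HC_n(M).
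\]
The image of $S^r\colon G_r\to G_0=\HC(M)$ is $I_r$. Since $\varprojlim^1$ is right exact, $\varprojlim^1G_r$ surjects onto
\[
{\varprojlim}^1\, I_r\cong(\varprojlim G_0/I_r)/G_0 .
\]
As a vector space, $\varprojlim G_0/I_r$ is isomorphic to $\prod_rI_r/I_{r+1}$. By assumption, infinitely many factors are non-zero, so this product has uncountable dimension. As $G_0$ has countable dimension, we conclude by \eqref{eq::milnor}. The proof for $M[\gamma^{\pm1}]$ is the same, with $G_r\cong\HC(M)$ for all $r$.
\end{proof}

\subsection{Goodwillie's filtration}
We need a quantitative form of the argument of \cite[II.5]{Goo}.

\begin{lemma}\label{lemm::goodwillie}
Let $\Lambda$ be a dg algebra over $K=k$ or $K=R$, concentrated in non-negative degrees. Let $I$ be a dg ideal such that $I^j/I^{j+1}$ is a free graded $K$-module for all $j\geq 0$. Form $M(\Lambda,I)$ over $K$. Then the map
\[
S^r\colon\HC_{n+2r}(\Lambda,I)\longrightarrow\HC_n(\Lambda,I)
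\]
is zero in each of the following cases:
\begin{enumerate}
\item $I$ is concentrated in degrees $\geq c$, and $n<c(r+1)$;
\item $I$ is nilpotent, and $r$ is large enough with respect to $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi^j\subset M(\Lambda/K)$ be spanned by the tensors $a_0\otimes\cdots\otimes a_p$ with $a_i\in I^{j_i}$ and $\sum j_i\geq j$. Then $\Phi^1=M(\Lambda,I)$, and $\Phi^j/\Phi^{j+1}$ is the part of weight $j$ of the mixed complex of $\bigoplus_i I^i/I^{i+1}$. The Euler derivation of this algebra acts on that part by multiplication by $j$. The action of a derivation on cyclic homology, composed with $S$, is zero \cite[II.4.6]{Goo}. This comes from a formal identity between operators on the Hochschild complex, which is valid over $K$. Hence $S=0$ on $\HC(\Phi^j/\Phi^{j+1})$ for $j\geq1$.

It follows that $S\,\HC(\Phi^j)$ lies in the image of $\HC(\Phi^{j+1})$ for $j\geq 1$. Therefore $S^r\HC(\Phi^1)$ lies in the image of $\HC(\Phi^{r+1})$. In both cases of the statement, $\Phi^{r+1}$ vanishes in degrees $\leq n$, and so $\HC_n(\Phi^{r+1})=0$.
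\end{proof}

\subsection{The Gauss--Manin connection}
The following is the Gauss--Manin connection of Getzler \cite{Get}, multiplied by $u$, in its description as a boundary map (see \cite{PVV}). We recall the construction, since our base $R$ is graded.

\begin{proposition}\label{prop::GM}
Let $\Lambda$ be a dg $R$-algebra. There are operators $\nabla$ of degree $-4$ on $\HH(\Lambda/R)$, $\HC^-(\Lambda/R)$, $\HP(\Lambda/R)$ and $\HC(\Lambda/R)$. They are natural in $\Lambda$, commute with $u$ and with the canonical maps between these groups, and have the following properties.
\begin{enumerate}
\item We have $\nabla(\beta x)=\beta\nabla(x)+ux$.
\item The kernel of $\nabla$ on $\HC(\Lambda/R)$ is the image of $\HC(\Lambda/k)$.
\item Let $(F,d)$ be a dg $k$-algebra which is free on generators of non-negative degrees. Assume that $\Lambda=F[\beta]$ with differential $D=d+\beta\theta_1+\beta^2\theta_2+\cdots$, where the $\theta_j$ are derivations of $F$. Then the reduction map $\HH(\Lambda/R)\to\HH(F)$ intertwines $\nabla$, up to sign, with the cap product by the class $[\theta_1]\in\HH^4(F)$.
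\end{enumerate}
\end{proposition}

\begin{proof}
In characteristic zero, $M(R/k)$ is equivalent, as a commutative algebra in mixed complexes, to the de Rham algebra $\Omega=R\oplus R\,d\beta$, where $d\beta$ has degree $3$, $b=0$, and $B$ is the de Rham differential \cite{TV}. The mixed complex $M(\Lambda/k)$ is a module over it, and $M(\Lambda/k)\Lotimes_\Omega R\simeq M(\Lambda/R)$. Choose a cofibrant mixed dg $\Omega$-module $X$ representing $M(\Lambda/k)$. Then $N=X/d\beta\, X$ represents $M(\Lambda/R)$, and we have an exact sequence of mixed complexes
\begin{equation}\label{eq::GM}
0\longrightarrow N[3]\xrightarrow{\ d\beta\ }X\longrightarrow N\longrightarrow0 .
\end{equation}
We let $\nabla$ be its boundary map. This gives naturality, the compatibilities, and (2). Property (1) follows from the identity
\[
(b+uB)(\beta x)=\beta\,(b+uB)(x)+u\,d\beta\, x\qquad(x\in X).
\]

Let us prove (3). Put $\Lambda^e=\Lambda\otimes_R\Lambda^{\op}$. This is the quotient of $\Lambda\otimes_k\Lambda^{\op}$ by the central regular element $h=\beta\otimes1-1\otimes\beta$. If we forget $B$, then \eqref{eq::GM} is obtained by applying $\Lambda\Lotimes_{\Lambda^e}-$ to the triangle of $\Lambda^e$-modules
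\[
\Lambda[3]\longrightarrow R\Lotimes_{R\otimes R}\Lambda\longrightarrow\Lambda\xrightarrow{\ \kappa\ }\Lambda[4].
\]
So $\nabla$ acts on $\HH(\Lambda/R)$ by the cap product with $\kappa$. Up to sign, $\kappa$ is computed by lifting the differential of a semi-free resolution of $\Lambda$ from $\Lambda^e$ to $\Lambda\otimes_k\Lambda^{\op}$, squaring the lift, and dividing by $h$.

The standard resolution has one generator $e$, and one generator $sv$ for each generator $v$ of $F$. The differential of $sv$ is $ve-ev-s(Dv)$, where $s$ is extended as an $R$-linear derivation. Lift it by letting the coefficients $\beta$ in $s(Dv)$ act as $1\otimes\beta$. The component along $e$ of the square of the lift, applied to $sv$, is then
\[
\sum_{j\geq1}(\beta^j\otimes1-1\otimes\beta^j)\,\theta_j(v)\,e .
\]
Thus $\kappa$ is represented, up to sign, by the derivation $\sum_j j\beta^{j-1}\theta_j$. Its reduction modulo $\beta$ is $\theta_1$.
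\end{proof}

\section{A deformation of the group algebra of Thompson's group}\label{section2}

Let $T$ be Thompson's group of dyadic piecewise linear orientation-preserving homeomorphisms of the circle. We use only two facts about it.

\begin{theorem}\label{theo::thompson}
\begin{enumerate}
\item \textup{(Brown \cite{Bro})} The group $T$ is finitely presented and of type $FP_\infty$.
\item \textup{(Ghys--Sergiescu \cite{GS})} We have $H^*(T;\bQ)\cong\bQ[\alpha,\chi]/(\alpha\chi)$, where $\alpha$ and the Euler class $\chi$ lie in $H^2$.
\end{enumerate}
\end{theorem}

In particular, the homology and the cohomology of $T$ with coefficients in $k$ vanish in odd degrees, and no power of $\chi$ is zero.

\subsection{A free model of $kT$}
We view $kT$ as an algebra graded by $T$.

\begin{lemma}\label{lemm::model}
There is a surjective quasi-isomorphism of $T$-graded dg algebras $(F,d)\to kT$, where $F$ is free on a set $V$ of $T$-homogeneous generators of non-negative degrees, with finitely many generators in each degree.
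\end{lemma}

\begin{proof}
A finite presentation of $T$ as a monoid gives generators of degrees $0$ and $1$, and a dg algebra $F^{(1)}$ with $H_0(F^{(1)})=kT$. Let $n\geq1$. Assume that $F^{(n)}$ is free on finitely many homogeneous generators of degrees $\leq n$, that $H_0(F^{(n)})=kT$, and that $H_i(F^{(n)})=0$ for $0<i<n$.

The standard bimodule resolution of $F^{(n)}$ represents $kT\Lotimes_{F^{(n)}}kT$ by a complex of finitely generated free $kT$-bimodules in degrees $0,\ldots,n+1$. The triangle
\[
\tau_{\geq n}F^{(n)}\Lotimes_{F^{(n)}}kT\longrightarrow kT\longrightarrow kT\Lotimes_{F^{(n)}}kT
\]
shows that its homology is $kT$ in degree $0$, is $H_n(F^{(n)})$ in degree $n+1$, and vanishes in between. The bimodule $kT$ is of type $FP_\infty$, since it is induced from the trivial module along the diagonal $T\to T\times T$. By Schanuel's lemma, $H_n(F^{(n)})$ is a finitely generated bimodule. We obtain $F^{(n+1)}$ by adjoining generators of degree $n+1$ which kill a finite homogeneous generating set, and we let $F$ be the union of the $F^{(n)}$.
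\end{proof}

\subsection{The deformation}
Let $\mathfrak g$ be the dg Lie algebra of derivations of $F$ which preserve the $T$-grading. Since $F$ is cofibrant, $\mathfrak g$ is quasi-isomorphic to the complex of such derivations $F\to kT$. Therefore, for $i\geq1$, the group $H_{-i}(\mathfrak g)$ is the summand of $\HH^{i+1}(kT)$ given by the cochains which preserve the $T$-grading. In other words,
\[
H_{-i}(\mathfrak g)\cong H^{i+1}(T;k).
\]

\begin{lemma}\label{lemm::deformation}
There are elements $\theta_j\in\mathfrak g_{-1-2j}$, for $j\geq1$, such that $\theta_1$ is a cycle representing $\chi^2$, and such that $D=d+\sum_{j\geq1}\beta^j\theta_j$ is a differential on $F[\beta]$.
\end{lemma}

\begin{proof}
Choose a cycle $\theta_1$ representing $\chi^2$. For $j\geq2$, we have to solve
\[
[d,\theta_j]=-\sum_{0<i<j}\theta_i\theta_{j-i}.
\]
By the previous equations, the right-hand side is a cycle of $\mathfrak g$ of degree $-2-2j$. It is a boundary because $H^{2j+3}(T;k)=0$. For degree reasons, the sum defining $D$ is finite on each element of $F$.
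\end{proof}

From now on, $\Lambda$ denotes the $T$-graded dg $R$-algebra $(F[\beta],D)$. The Hochschild complex of a $T$-graded dg algebra splits according to the conjugacy class of the product of the $T$-degrees of the tensor factors. We indicate by an index $[1]$ the summand attached to the trivial class. The splitting of $M(\Lambda/k)$ is one of $M(R/k)$-modules, so $\nabla$ preserves the summands. By \cite{Bur}, we have $\HH(F)_{[1]}=H_*(T;k)$, and $H^*(T;k)$ acts on it by the usual cap product.

\begin{lemma}\label{lemm::classes}
\begin{enumerate}
\item Multiplication by $\beta$ is injective on $\HC(\Lambda/R)_{[1]}$.
\item For every $\ell\geq1$, there is a class $\xi\in\HC^-_{8\ell}(\Lambda/R)_{[1]}$ such that $\nabla^{2\ell}\xi$ has non-zero image in $\HH_0(\Lambda/R)=\HC_0(\Lambda/R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H_n=\HH_n(\Lambda/R)_{[1]}$. Reduction modulo $\beta$ gives exact sequences
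\[
H_{n+1}(T;k)\longrightarrow H_{n-2}\xrightarrow{\ \beta\ }H_n\longrightarrow H_n(T;k)\longrightarrow H_{n-3}.
\]
We have $H_n=0$ for $n<0$, and $T$ has no odd homology. By induction, $H_n=0$ for all odd $n$. It follows that $\beta$ is injective on $H_*$, and that $H_*\to H_*(T;k)$ is surjective.

Since $H_*$ is even, so is $\HC(\Lambda/R)_{[1]}$, and Connes' long exact sequence breaks into short exact sequences
\[
0\to H_n\to\HC_n(\Lambda/R)_{[1]}\to\HC_{n-2}(\Lambda/R)_{[1]}\to0 .
\]
This gives (1) by induction on $n$.

The obstructions to extending a Hochschild cycle to a power series cycle lie in odd degrees. So the map $\HC^-(\Lambda/R)_{[1]}\to H_*$ is surjective. Choose $\xi_0\in H_{8\ell}(T;k)$ with $\langle\chi^{4\ell},\xi_0\rangle=1$, and lift it to a class $\xi\in\HC^-_{8\ell}(\Lambda/R)_{[1]}$. By Proposition \ref{prop::GM}(3), the image of $\nabla^{2\ell}\xi$ in $H_0(T;k)$ is $\pm\chi^{4\ell}\cap\xi_0=\pm1$.
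\end{proof}

\subsection{A finitely generated subalgebra}
Let $V'\subset V$ be the finite set of generators of degree at most $6$, and let $\Lambda'=R\langle V'\rangle\subset\Lambda$. For $v\in V$, the element $Dv$ only involves generators of smaller degree, so $\Lambda'$ is a dg subalgebra. The class $\xi$ need not come from $\Lambda'$, but a controlled multiple of it does.

\begin{lemma}\label{lemm::lifting}
For every $\xi\in\HC^-_{8\ell}(\Lambda/R)$, the class $u^\ell\xi$ is the image of a class $\xi'\in\HC^-_{6\ell}(\Lambda'/R)$.
\end{lemma}

\begin{proof}
Let $\widetilde\Lambda$ be obtained from $\Lambda'$ by freely adjoining, for each $v\in V\setminus V'$, a generator $\widetilde v$ of the same degree as $v$, together with a generator $D\widetilde v$ for its differential. The inclusion $\Lambda'\to\widetilde\Lambda$ is a quasi-isomorphism. The assignment $\widetilde v\mapsto v$ extends $\Lambda'\to\Lambda$ to a surjection $\widetilde\Lambda\to\Lambda$. Let $I$ be its kernel.

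As a map of graded algebras, this surjection has a section $\sigma$ which is the identity on $\Lambda'$ and sends $v$ to $\widetilde v$ for $v\in V\setminus V'$. The algebra $\widetilde\Lambda$ is freely generated over $\sigma(\Lambda)$ by the elements $D\widetilde v-\sigma(Dv)$, and these generate $I$. They have degree at least $6$. Thus Lemma \ref{lemm::goodwillie}(1) applies to $(\widetilde\Lambda,I)$ over $R$, with $c=6$.

By that lemma and \eqref{eq::milnor}, we have $\HP(\widetilde\Lambda,I)=0$. By \eqref{eq::norm}, the obstruction to lifting $\xi$ therefore lies in
\[
\HC^-_{8\ell-1}(\widetilde\Lambda,I)\cong\HC_{8\ell-2}(\widetilde\Lambda,I).
\]
The obstruction to lifting $u^\ell\xi$ is its image under $S^\ell$, which has degree $6\ell-2$. Since $6\ell-2<6(\ell+1)$, it vanishes.
\end{proof}

\section{A connected dg algebra with non-nilpotent periodicity operator}\label{section3}

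\subsection{Rescaling the generators}
We choose integers $w(v)\geq1$ for $v\in V'$, by induction on the degree of $v$. We require that $w(v)>w(v_1)+\cdots+w(v_p)$ for each monomial $\beta^ev_1\cdots v_p$ which occurs in $Dv$.

\begin{definition}\label{defi::Gamma}
Let $\Gamma$ be the $R$-subalgebra of $\Lambda'$ generated by the elements $\beta^{w(v)}v$, for $v\in V'$.
\end{definition}

By the choice of $w$, this is a dg subalgebra. It is free over $R$ on the given generators, and $\Gamma[\beta^{-1}]=\Lambda'[\beta^{-1}]$. As a graded $k$-algebra, it is the tensor product of $k[\beta]$ with a free algebra on finitely many generators of degrees at least $2$. In particular $\Gamma_0=k$ and $\Gamma_1=0$, so that $\Gamma_+=\Gamma_{\geq2}$ is a dg ideal and
\[
M(\Gamma)=M(k)\oplus M(\Gamma,\Gamma_+).
\]

\subsection{Construction of cycles}
The main result of this section concerns the cyclic homology of $\Gamma$ over $k$.

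\begin{theorem}\label{theo::non-nilpotent}
For every $\ell\geq1$, the operator $S^\ell$ is non-zero on $\HC(\Gamma,\Gamma_+)$.
\end{theorem}

\begin{proof}
Let $\xi$ be as in Lemma \ref{lemm::classes}(2), and let $\xi'\in\HC^-_{6\ell}(\Lambda'/R)$ be a lift of $u^\ell\xi$ as in Lemma \ref{lemm::lifting}. For $j\geq0$, let
\[
y_j\in\HC_{6\ell-2j}(\Lambda'/R)
\]
be the image of the class $u^{-j}\nabla^j\xi'\in\HP(\Lambda'/R)$. Then
\begin{equation}\label{eq::relations}
uy_0=0,\qquad \nabla y_j=uy_{j+1},\qquad y_j=0\ \text{ for } j>3\ell.
\end{equation}
The last equality holds because $\HC(\Lambda'/R)$ vanishes in negative degrees.

\medskip
\emph{Step 1: descent to $\Gamma$.}
Cyclic homology commutes with filtered colimits. Hence the map $\varphi\colon\HC(\Gamma/R)\to\HC(\Lambda'/R)$ becomes bijective after inverting $\beta$. We can thus find $a\geq0$ and homogeneous classes $z_j\in\HC(\Gamma/R)$, with $z_j=0$ for $j>3\ell$, such that $\varphi(z_j)=\beta^ay_j$. By \eqref{eq::relations} and Proposition \ref{prop::GM}(1), the classes
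\[
uz_0\qquad\text{and}\qquad\beta\nabla z_j-auz_j-\beta uz_{j+1}\quad(j\geq0)
\]
lie in the kernel of $\varphi$. Only finitely many of them are non-zero, so they are all killed by some power $\beta^{e}$. For $n>a+e$, Proposition \ref{prop::GM}(1) then gives
\begin{equation}\label{eq::leibniz}
\nabla(\beta^{n-a}z_j)=n\,\beta^{n-a-1}uz_j+\beta^{n-a}uz_{j+1}.
\end{equation}

\medskip
\emph{Step 2: horizontal classes.}
For $m>a+e$, consider the finite sum
\[
\eta_m=\sum_{j\geq0}\frac{(-1)^j}{(m+j)!}\,\beta^{m+j-a}z_j\ \in\ \HC_{6\ell+2m}(\Gamma/R).
\]
By \eqref{eq::leibniz}, the sum giving $\nabla\eta_m$ telescopes:
\[
\nabla\eta_m=\frac{1}{(m-1)!}\,\beta^{m-a-1}uz_0=0 .
\]
By Proposition \ref{prop::GM}(2), $\eta_m$ is the image of a class $x_m\in\HC(\Gamma/k)$. The augmentation $\HC(\Gamma/k)\to\HC(k)$ factors through a map $\HC(\Gamma/R)\to\HC(k)$ which kills the multiples of $\beta$. Since $\eta_m$ is such a multiple, $x_m$ lies in $\HC(\Gamma,\Gamma_+)$.

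\medskip
\emph{Step 3: non-vanishing.}
Suppose that $S^\ell x_m=0$ for all $m>a+e$. Let $\bar y_j$ be the image of $y_j$ in $\HC(\Lambda/R)$. It is the image of $u^{\ell-j}\nabla^j\xi$, so it lies in the summand $\HC(\Lambda/R)_{[1]}$. We map the equality $u^\ell\eta_m=0$ to $\HC(\Lambda/R)$, and we cancel $\beta^m$ by Lemma \ref{lemm::classes}(1). This yields
\[
\sum_{j=0}^{3\ell}\frac{(-1)^j}{(m+1)(m+2)\cdots(m+j)}\,\beta^ju^\ell\bar y_j=0\qquad\text{for all }m>a+e.
\]
The coefficients are rational functions of $m$ of pairwise distinct degrees, so they are linearly independent. Hence $\beta^ju^\ell\bar y_j=0$, and therefore $u^\ell\bar y_j=0$, for all $j$. But $u^\ell\bar y_{2\ell}$ is the image of $\nabla^{2\ell}\xi$ in $\HC_0(\Lambda/R)$, which is non-zero by the choice of $\xi$. This is a contradiction.
\end{proof}

\begin{corollary}\label{coro::E-Gamma}
The space $\bE_*(\Gamma)$ has uncountable dimension.
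\end{corollary}

\begin{proof}
By Lemma \ref{lemm::goodwillie}(1), the subspace $S^r\HC(\Gamma,\Gamma_+)$ is concentrated in degrees at least $2(r+1)$. These subspaces therefore have zero intersection, and they are non-zero by Theorem \ref{theo::non-nilpotent}. We apply Lemma \ref{lemm::size}(2) to the direct summand $M(\Gamma,\Gamma_+)$ of $M(\Gamma)$.
\end{proof}

\section{From connected dg algebras to finite-dimensional algebras}\label{section4}

\subsection{The algebra $A_\Gamma$}
Let $Y$ be the span of the generators $\beta^{w(v)}v$ of $\Gamma$. Over the graded algebra underlying $\Gamma$, the trivial left module has the free resolution
\begin{equation}\label{eq::koszul}
0\longrightarrow\Gamma\otimes(k\beta\otimes Y)\longrightarrow\Gamma\otimes(k\beta\oplus Y)\longrightarrow\Gamma\longrightarrow k\longrightarrow0 .
\end{equation}
It is the tensor product of the standard resolutions over $k[\beta]$ and over the free algebra on $Y$. We fix an integer $N$ such that $k\beta\oplus Y$ and $k\beta\otimes Y$ are concentrated in degrees $\leq N$.

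Let $\cA$ be the abelian category of dg $\Gamma$-modules and chain maps of degree zero. For $i\in\bZ$, let $P_i\in\cA$ be the free dg module on a cycle of degree $i$. Let $Q_i=q\Gamma\oplus(dq)\Gamma$ be the free dg module on an element $q$ of degree $i$. Then $\Hom_\cA(Q_i,X)=X_i$ for every dg module $X$, so $Q_i$ is projective in $\cA$. It is acyclic as a dg module, and there are exact sequences
\begin{equation}\label{eq::PQ}
0\longrightarrow P_{i-1}\longrightarrow Q_i\longrightarrow P_i\longrightarrow0 .
\end{equation}

\begin{definition}
We put $A_\Gamma=\End_\cA(Q_1\oplus\cdots\oplus Q_N)$.
\end{definition}

We have $\Hom_\cA(Q_i,Q_j)\cong\Gamma_{i-j}\oplus\Gamma_{i-j+1}$. Thus $A_\Gamma$ is an ordinary finite-dimensional algebra. Moreover $\End_\cA(Q_i)=k$, and the $Q_i$ are pairwise non-isomorphic, since $Q_i$ starts in degree $i-1$. Hence $A_\Gamma/\rad A_\Gamma\cong k^N$.

\subsection{A localization sequence}
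We work in the bounded derived category $\cD^b(\cA)$ of the abelian category $\cA$, with its standard dg enhancement. Its shift is denoted by $[1]$. For $1\leq n\leq\infty$, we put
\[
\cP_n=\thick(P_i\mid 0\leq i\leq n)\qquad\text{and}\qquad\cQ_n=\thick(Q_i\mid1\leq i\leq n).
\]
By \eqref{eq::PQ}, the category $\cP_n$ is generated by $P_0$ and $\cQ_n$. Since the $Q_i$ are projective, we have $\cQ_N\simeq\per A_\Gamma$.

Splicing the sequences \eqref{eq::PQ} gives a projective resolution $\cdots\to Q_{i-1}\to Q_i$ of $P_i$. Therefore, for $X\in\cA$,
\begin{equation}\label{eq::ext}
\Hom_\cA(P_i,X)=Z_i(X)\qquad\text{and}\qquad\Ext^p_\cA(P_i,X)=H_{i-p}(X)\quad(p\geq1),
\end{equation}
where $Z_i(X)$ is the space of cycles of degree $i$.

\begin{lemma}\label{lemm::exceptional}
The objects $P_N,\ldots,P_0$ form a full exceptional collection in $\cP_N$.
\end{lemma}

\begin{proof}
The dg module $P_j$ vanishes in degrees $<j$ and is one-dimensional in degree $j$. By \eqref{eq::ext}, the space $\Ext^*_\cA(P_i,P_j)$ is zero for $i<j$, and is $k$ for $i=j$.
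\end{proof}

The totalization of a bounded exact complex of dg modules is acyclic. So totalization defines a dg functor from $\cD^b(\cA)$ to the derived category of $\Gamma$. It sends $P_0$ to $\Gamma$ and each $Q_i$ to zero. Hence it induces functors $\cP_n/\cQ_n\to\per\Gamma$.

\begin{lemma}\label{lemm::infinite-window}
The functor $\cP_\infty/\cQ_\infty\to\per\Gamma$ is an equivalence up to direct summands.
\end{lemma}

\begin{proof}
The sequences \eqref{eq::PQ} give morphisms $\cdots\to P_2[-2]\to P_1[-1]\to P_0$ whose cones lie in $\cQ_\infty$. Consider the cohomological functor
\[
G(X)=\varinjlim_n\Hom_{\cD^b(\cA)}(P_n[-n],X).
\]
For $X\in\cA$ and $p\in\bZ$, formula \eqref{eq::ext} gives $G(X[p])=H_{-p}(X)$. In particular, $G$ vanishes on $\cQ_\infty$, so it factors through the quotient. By Yoneda's lemma, the element of $G(P_0)$ given by the identity defines an inverse to the natural map $G\to\Hom_{\cP_\infty/\cQ_\infty}(P_0,-)$. Thus
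\[
\Hom_{\cP_\infty/\cQ_\infty}(P_0,P_0[p])=H_{-p}(\Gamma).
\]
Under this identification, the class of a cycle $z\in\Gamma_n$ corresponds to the roof $P_0\leftarrow P_n[-n]\xrightarrow{z}P_0[-n]$. Its totalization is multiplication by $z$, up to sign. So the functor is fully faithful on the shifts of $P_0$. We conclude because $P_0$ generates the source and $\Gamma$ generates the target.
\end{proof}

\begin{lemma}\label{lemm::window}
For every integer $n\geq N$, the functor $\cP_n/\cQ_n\to\cP_{n+1}/\cQ_{n+1}$ is an equivalence up to direct summands.
\end{lemma}

\begin{proof}
Let $X\in\cA$. We tensor its underlying graded module with the free resolution \eqref{eq::koszul}, and we take the part of degree $n+1$. This gives a complex
\begin{equation}\label{eq::window}
(X\otimes k\beta\otimes Y)_{n+1}\longrightarrow\big(X\otimes(k\beta\oplus Y)\big)_{n+1}\longrightarrow X_{n+1},
\end{equation}
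which is natural in $X$. By the choice of $N$, its first two terms are finite sums of spaces $X_i$ with $1\leq i\leq n$. By Yoneda's lemma, \eqref{eq::window} is $\Hom_\cA(C,X)$ for a complex of projectives
\[
C=(Q_{n+1}\longrightarrow C'\longrightarrow C''),
\]
where $C'$ and $C''$ are finite sums of copies of $Q_1,\ldots,Q_n$. It follows that $\cQ_{n+1}$ is generated by $\cQ_n$ and $C$, and that $\cP_{n+1}$ is generated by $\cP_n$ and $C$.

Let $0\leq j\leq n$. The graded module underlying $P_j$ is free, so the homology of \eqref{eq::window} for $X=P_j$ is $(P_j\otimes_\Gamma k)_{n+1}=0$. Thus there are no non-zero morphisms from $\thick(C)$ to $\cP_n$. Consequently, the functor $\cP_n\to\cP_{n+1}/\thick(C)$ is fully faithful, and its image generates the target. Taking the quotient of both sides by the subcategory generated by $\cQ_n$ gives the result.
\end{proof}

\begin{theorem}\label{theo::localization}
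There is a localization sequence of dg categories
\[
\per A_\Gamma\longrightarrow\cP_N\longrightarrow\per\Gamma,
\]
in which $\cP_N$ has a full exceptional collection.
\end{theorem}

\begin{proof}
The category $\cP_\infty/\cQ_\infty$ is the colimit of the categories $\cP_n/\cQ_n$. So the statement follows from Lemmas \ref{lemm::exceptional}, \ref{lemm::infinite-window} and \ref{lemm::window}.
\end{proof}

\begin{corollary}\label{coro::E-A}
The space $\bE_*(\per A_\Gamma)$ has uncountable dimension.
\end{corollary}

\begin{proof}
The complex $\bE(\cP_N)$ is an iterated extension of $N+1$ copies of $\bE(k)$. Its homology has countable dimension by Lemma \ref{lemm::size}(1). We conclude by Corollary \ref{coro::E-Gamma} and the triangle $\bE(\per A_\Gamma)\to\bE(\cP_N)\to\bE(\per\Gamma)$.
\end{proof}

\section{Perfect complexes and the bounded derived category}\label{section5}

In this section, we use the fact that the Hochschild mixed complex of a dg algebra can be computed by the normalized complex relative to a separable subalgebra.

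\subsection{The bounded derived category}

\begin{proposition}\label{prop::Db}
Let $A$ be any finite-dimensional algebra with $A/\rad A\cong k^n$. Then $\bE_*(\cD^b(\modu A))$ has countable dimension.
\end{proposition}

\begin{proof}
Write $A=A_0\oplus J$, with $A_0\cong k^n$ and $J=\rad A$. The simple modules generate $\cD^b(\modu A)$, so this category is Morita equivalent to the derived endomorphism algebra of $A/J$. A model $A^!$ of that dg algebra is the dual of the reduced bar construction. It is the tensor algebra over $A_0$ of a finite-dimensional bimodule placed in degree $-1$.

The quotient $A^!/A_0$ is concentrated in degrees $\leq-1$. Therefore the normalized Hochschild complex of $A^!$ relative to $A_0$ is concentrated in degrees $\leq0$. It has countable dimension, so Lemma \ref{lemm::size}(1) applies.
\end{proof}

Together with Corollary \ref{coro::E-A}, this already shows that $\bE$ distinguishes $\per A_\Gamma$ from $\cD^b(\modu A_\Gamma)$.

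\subsection{A local symmetric example}
Let $J=\rad A_\Gamma$, and let $L=k\oplus J\subset A_\Gamma$. This is a local algebra. Let $A=L\ltimes\Hom_k(L,k)$ be its trivial extension. It is a finite-dimensional symmetric algebra with $A/\rad A=k$.

\begin{theorem}\label{theo::main}
The space $\bE_*(\per A)$ has uncountable dimension, while the spaces $\bE_*(\cD^b(\modu A))$ and $\bE_*(k)$ have countable dimension. In particular, the value of the $\bA^1$-homotopy invariant $\bE$ on $\per A$ is isomorphic neither to its value on $\cD^b(\modu A)$ nor to its value on $k$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop::E-invariant} and \ref{prop::Db}, only the first assertion remains to be proved.

Let $e_1,\ldots,e_N$ be the idempotents of $A_\Gamma$ given by the summands $Q_i$. The normalized model of $M(L,J)$ is spanned by the tensors $a_1\otimes\cdots\otimes a_p$ and $1\otimes a_1\otimes\cdots\otimes a_p$, where $p\geq1$ and $a_i\in e_{s_i}Je_{t_i}$. To such a tensor we attach the number of indices $i\in\bZ/p\bZ$ with $t_i\neq s_{i+1}$. We have $a_ia_{i+1}=0$ for these indices, so $b$ and $B$ preserve this number. The part where it is zero is thus a direct summand of $M(L,J)$. This part is the normalized model of $M(A_\Gamma,J)$ relative to $k^N$.

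Moreover, $L$ is a retract of the algebra $A$. Hence $M(A_\Gamma,J)$ is a direct summand of $M(A)$, up to quasi-isomorphism. Finally, we have
\[
\bE_*(\per A_\Gamma)=\bE_*(k)^N\oplus\HP\big(M(A_\Gamma,J)[\gamma]\big),
\]
so the second summand has uncountable dimension by Corollary \ref{coro::E-A}.
\end{proof}

The periodic cyclic homology of $A$ viewed as a $\bZ/2\bZ$-graded dg algebra is $\HP(M(A)[\gamma^{\pm1}])$. The second part of the next result shows that Goodwillie's theorem on nilpotent ideals does not extend to this theory, even for ordinary finite-dimensional algebras.

\begin{corollary}\label{coro::periodicity}
No power of $S$ vanishes on $\HC(A,\rad A)$. Moreover, the map $\HP(M(A)[\gamma^{\pm1}])\to\HP(M(k)[\gamma^{\pm1}])$ is not injective.
\end{corollary}

\begin{proof}
Put $M=M(A,\rad A)$, so that $M(A)=M(k)\oplus M$. If $S$ were nilpotent on $\HC(M)$, then it would be nilpotent on $\HC(M[\gamma])=\HC(M)[\gamma]$. By \eqref{eq::milnor}, we would get $\HP(M[\gamma])=0$, and hence $\bE_*(\per A)=\bE_*(k)$. This contradicts Theorem \ref{theo::main}.

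By Lemma \ref{lemm::goodwillie}(2), the subspaces $S^r\HC(M)$ have zero intersection. So Lemma \ref{lemm::size}(2) shows that $\HP(M[\gamma^{\pm1}])$ is non-zero. This space is the kernel of the map in the statement.
\end{proof}

\end{document}
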